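# Cohen–Macaulay modules from Jordan algebras, and the Dirac complex in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov determined when the cokernel of $l\ge 2$ generic elements of an associative algebra of matrices is Cohen–Macaulay. We solve the same problem, in characteristic $\neq2$, for every space of matrices that contains $1$ and is closed under squaring. New families appear, and the answer now depends on $l$. As a special case, the module of the Dirac operator in $l$ vector variables is Cohen–Macaulay for every $l$ and in every dimension $m\ge3$. We compute all its graded Betti numbers, including those in the unstable range.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $\ne2$, and $l\ge2$. Cohen–Macaulayness, exactness and Betti numbers are unchanged by field extension, so our results also decide these questions over any field of characteristic $\neq 2$.

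Let $M\neq0$ be a finite-dimensional vector space and $J\subset\operatorname{End}M$ a subspace containing $1$. Let $A$ be the associative algebra generated by $J$. Put $R=k[J^l]$, and let $x_1,\dots,x_l\in J\otimes R$ be the generic elements. For a finite-dimensional $A$-module $L$, define
$$F_l(L)=\operatorname{coker}\big[(x_1|\cdots|x_l):L^l\otimes R(-1)\to L\otimes R\big].$$
We abbreviate Cohen–Macaulay to CM.

### Previous results

Popov [P, Theorems 1–3] treated the case $J=A$, over any field. He proved that $F_l$ is exact if and only if $A$ is maximally central. Over our field, this means that $A$ is a product of algebras $\mathrm{Mat}_{n_i}(K_i)$ with $K_i$ commutative. He also proved that $F_l(M)$ is CM if and only if, in addition, all $n_i$ equal one number $n$. The projective dimension is then $(l-1)n+1$, and the resolution comes from the Buchsbaum–Rim complex. I know of no later extension of this classification.

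Popov's introduction suggests treating the Dirac operator in $l$ variables from $\mathbb R^m$, which had been studied for $l\le3$ in [SSSV]. Its symbols do not in general form an associative algebra.

Salač [Sa] resolved this operator for even $m$ in the stable range $m\ge2l$. Sam and Weyman [SW, §4] studied the corresponding spinor modules in the stable range in characteristic $0$. For $m=4$ the complex is known for all $l$; see [P, KS]. See also the references in [Sa] for work on unstable cases by the Penrose transform. The general unstable case is stated as open in [ShW].

### The new results

Call $(J,M)$ a **Jordan system** if $1\in J$ and $x^2\in J$ for all $x\in J$. Write $J=J_0\oplus N$, where $N$ is the radical and $J_0$ is a semisimple Jordan subalgebra. The possible simple factors of $J_0$ are listed below. The last column defines a number $c_l$.

| Simple factor | Degree | Dimension of a simple module | $c_l$ |
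|---|---|---|---|
| $\mathrm{Mat}_n$ or $\mathrm{Sym}_n$, with $n=1$ or $n\ge3$ | $n$ | $n$ | $(l-1)n+1$ |
| $\mathrm{Symp}_{2n}$, $n\ge3$ | $n$ | $2n$ | $(l-1)(2n-1)$ |
| $Q_m$, $m\ge3$, with $r=\lceil m/2\rceil$ | $2$ | $2^{r-1}$ | $\sum_{j=1}^l\min(j,r)$ |

Here $\mathrm{Sym}_n$ consists of the symmetric matrices, and $\mathrm{Symp}_{2n}$ of the operators self-adjoint for a symplectic form. The spin factor $Q_m$ has basis $1,\gamma_1,\dots,\gamma_{m-1}$, with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. One has $Q_3=\mathrm{Sym}_2$, $Q_4=\mathrm{Mat}_2$ and $Q_6=\mathrm{Symp}_4$.

Call the system **primary** if $J_0$ is simple. In that case, choose a primitive idempotent $e\in J_0$ and put
$$Z=\{z\in J: zy=yz\text{ for all }y\in J\}.$$

**Definition.** A primary system is **$l$-admissible** if both of the following hold:

* **(i)** $eJe=Ze$.
* **(ii)** Either $A$ is a full matrix algebra over a commutative ring, or $J_0\cong Q_m$ with $m\ge2l-1$.

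A general system is $l$-admissible if $M=\bigoplus M_i$ and $J=\prod J_i$, with each $(J_i,M_i)$ primary and $l$-admissible. The proof will show that the choices of $J_0$ and $e$ do not matter.

**Theorem A.** *Let $(J,M)$ be a Jordan system and $l\ge2$.*

1. *The following are equivalent:*
   * *(a) The system is $l$-admissible.*
   * *(b) $F_l(L)$ is CM for every indecomposable $A$-module $L$.*
   * *(c) $F_l$ is exact on finite-dimensional $A$-modules.*
   * *(d) $F_l(L)\to F_l(M)$ is injective for every submodule $L\subset M$.*
2. *$F_l(M)$ is CM if and only if the system is $l$-admissible and all simple factors of $J_0$ have the same $c_l$. In that case $\operatorname{pd}F_l(M)=c_l$. Its graded Betti numbers are the sums of those of the modules $F_l(S)$, as $S$ runs over the composition factors of $M$.*

If $J=A$ is primary, then $A=\mathrm{Mat}_n(eAe)$. Condition (i) says that $eAe$ is commutative, and this implies (ii). Thus Theorem A contains Popov's classification in characteristic $\neq2$. We do not treat characteristic $2$.

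To state the Betti numbers for spin factors, let $\lambda$ be a partition with $l\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. Put $\mu_i=i-\frac12-\lambda_i$ and
$$w(\lambda)=\#\{i<j:\mu_i+\mu_j<0\},\qquad D(\lambda)=\prod_{1\le i<j\le r}\frac{|\mu_i^2-\mu_j^2|}{(j-1)^2-(i-1)^2}.$$
Write $\lambda'$ for the transposed partition and $\mathbf S_{\lambda'}$ for its Schur functor.

**Theorem B.** *Let $S$ be a simple $Q_m$-module, with $m\ge3$ and $r=\lceil m/2\rceil$. Then $F_l(S)$ is CM. Its projective dimension is $\binom{l+1}2$ for $l\le r$, and $rl-\binom r2$ for $l\ge r$. In characteristic $0$,*
$$\dim\operatorname{Tor}^R_p(F_l(S),k)_d=\sum_{|\lambda|=d,\ w(\lambda)=d-p}D(\lambda)\,\dim\mathbf S_{\lambda'}(k^l).$$
*The partitions contributing to $p=2$ are exactly $(2,1)$ and, when $l>r$, the partition $(r+1)$.*

After multiplication by one Clifford generator, the complex symbols of the Dirac operator on $\mathbb R^m$ form a copy of $Q_m$. So do their transposes. The module of the Dirac system $\partial_1f=\dots=\partial_lf=0$ is therefore a direct sum of modules $F_l(S)$.

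Theorem B thus gives the length and all graded terms of the minimal Dirac complex. In particular, the minimal compatibility conditions for $\partial_jf=g_j$ consist of one family of order $2$ and, exactly when $l>r$, a further family of order $r$. For $m=5$ or $6$ and $l=4$, the total Betti numbers of $F_l(S)$ are
$$4,\ 16,\ 100,\ 368,\ 672,\ 660,\ 560,\ 416,\ 144,\ 20.$$

### Further examples

1. The left multiplications of the octonions form $Q_8$. Hence the octonionic Cauchy–Fueter module is CM. Its projective dimension is $3$ for $l=2$, and $4l-6$ for $l\ge3$.

2. Let $P$ be a quadratic space of rank $m-1\ge2$ whose radical has dimension $h$. Let $J=k\oplus P$ act on the Clifford algebra of $P$. Condition (i) holds. The Clifford algebra is a matrix algebra over a commutative ring exactly when $h=0$, or $h=1$ and $m$ is odd. In all other cases, $F_l(M)$ is CM exactly when $l\le\lceil m/2\rceil$. So every threshold in $l$ occurs, whereas the associative criterion is independent of $l$.

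3. Let $n\geq 3$, and let $J=\mathrm{Symp}_{2n}+\varepsilon\,\mathrm{Mat}_{2n}$ act on $(k[\varepsilon]/\varepsilon^2)^{2n}$. Then $A$ is maximally central, but (i) fails, so $F_l(M)$ is not CM.

By Examples 2 and 3, Popov's condition on the envelope $A$ is neither necessary nor sufficient.

## 2. Preliminaries

### Jordan algebras

A Jordan system is closed under $xy+yx$, $xyx$ and $xyz+zyx$. In particular, $Z$ is a commutative ring and $ZJ\subset J$.

We use the following classical facts [Jac, Chapters III, V–VII]. A module over a Jordan algebra means a unital one-sided module, that is, an associative specialization.

* There is a decomposition $J=J_0\oplus N$ with $1\in J_0$. One has $N=J\cap\operatorname{rad}A$.
* The algebra $J_0$ is a product of algebras from the table, and all its modules are semisimple.
* The algebras $\mathrm{Mat}_n$ ($n\ge3$) and $Q_{2r}$ have two simple modules, exchanged by an automorphism. Each other algebra in the table has one.

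Consequently, the composition factors of an $A$-module are its simple summands over $J_0$.

Suppose that the system is primary of degree $n$. Then $J_0$ contains a unital copy of $\mathrm{Sym}_n$ with $E_{11}=e$. We may therefore write $M=W^n$, so that $J\subset\mathrm{Mat}_n(\operatorname{End}W)$ contains the symmetric matrices with scalar entries. We have
$$J=\bigoplus_{a\le b}J_{ab},$$
where $J_{ab}$ consists of the elements supported in positions $(a,b)$ and $(b,a)$. Transposition matrices belong to $J$, so $J$ is stable under simultaneous permutations of rows and columns.

Put $K=\{y_{11}:y\in J\}$. Condition (i) is then equivalent to $Z=K\cdot I_n$.

**Lemma 1.** *Suppose that the system is primary and satisfies (i).*

1. *If $J_0=Q_m$, then $J=Z\oplus P$ for a $Z$-submodule $P$ that contains the $\gamma_i$ and satisfies $p^2\in Z$ for all $p\in P$. Moreover, $J=ZJ_0+P'$, where the elements of $P'$ anticommute with every $\gamma_i$.*
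2. *If $J_0=Q_{2r}$ and $M$ is isotypic over $J_0$, then $J=ZJ_0$.*
3. *If $J_0=\mathrm{Symp}_{2n}$ with $n\ge3$, then $J=ZJ_0$ and $A\cong\mathrm{Mat}_{2n}(Z)$.*

*Proof.* (1) Choose $\gamma_1=E_{11}-E_{22}$ and $\gamma_2=E_{12}+E_{21}$. Put $P=Z\gamma_1+J_{12}$.

Let $y=\alpha E_{12}+\beta E_{21}\in J_{12}$. The $(1,1)$ entries of $y\gamma_2+\gamma_2y$ and $y^2$ show that $\alpha+\beta$ and $\alpha\beta$ lie in $K$. Since $\alpha+\beta$ commutes with $\alpha$, we get $\alpha\beta=\beta\alpha$. Hence $y^2\in Z$. As $y$ anticommutes with $\gamma_1$, all elements of $P$ have their squares in $Z$.

For $p\in P$, the coefficients $p\gamma_i+\gamma_ip$ therefore lie in $Z$, and the element
$$p-\tfrac12\sum_i(p\gamma_i+\gamma_ip)\gamma_i$$
anticommutes with every $\gamma_i$.

(2) The product $\gamma_1\cdots\gamma_{2r-1}$ acts as a nonzero scalar and anticommutes with $P'$. Thus $P'=0$.

(3) Each principal $2\times2$ block corner of $J$ satisfies (i) and has semisimple part $\mathrm{Symp}_4=Q_6$. It acts on $W^2$, which is a sum of copies of the standard $\mathrm{Symp}_4$-module. Applying (2) to all these corners gives $J=ZJ_0$. Finally, $J_0$ generates $\mathrm{Mat}_{2n}(k)$. ∎

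### Commutative algebra

Replacing $J$ by its image in $\operatorname{End}L$ only removes free polynomial variables from $F_l(L)$. We do this freely.

The functor $F_l$ is right exact. Hence the Hilbert series of $F_l(M)$ is coefficientwise at most the sum of the series of the $F_l(S)$, taken over the composition factors $S$ of $M$. Call $M$ **$l$-tight** if equality holds. This is equivalent to condition (d) of Theorem A, as one sees by using a composition series through a given submodule.

We use standard facts on depth and regular sequences [BH, Chapters 1–2], including this form of the acyclicity lemma.

**Acyclicity lemma.** *Let $0\to\mathbb F_c\to\dots\to\mathbb F_0$ be a complex of finite free modules over a polynomial ring. Suppose that all its homology is supported in codimension at least $c$. Then it resolves $H_0$, and $H_0$ is zero or CM of codimension $c$.*

## 3. Simple modules

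In this section $J=J_0$ is simple and $S$ is a simple module.

For $J=Q_m$, let $x\mapsto\bar x$ be the linear map that fixes $1$ and negates the $\gamma_i$. Then $q(x)=x\bar x$ is a nondegenerate quadratic form. Its polarization is $q(x,y)=x\bar y+y\bar x$.

**Lemma 2.** *The support of $F_l(S)$ has codimension at least $c_l$. For $J=Q_m$, the common zero set of the $q(x_i,x_j)$ has codimension $c_l$.*

*Proof.* A tuple lies in the support exactly when some nonzero covector annihilates all the $x_j$. For $\mathrm{Mat}_n$ and $\mathrm{Sym}_n$, a fixed covector imposes $n$ conditions on each $x_j$. The codimension is therefore at least $ln-(n-1)$. For $\mathrm{Symp}_{2n}$ it imposes $2n-1$ conditions, which gives the bound $l(2n-1)-(2n-1)$.

For $Q_m$, the polynomials $q(x_i,x_j)$ annihilate $F_l(S)$. The tuples spanning a totally isotropic subspace of dimension $s$ have codimension
$$(m-s)(l-s)+\binom{s+1}2,\qquad 0\le s\le\min(l,\lfloor m/2\rfloor).$$
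This expression decreases with $s$ in the stated range, and its last value is $c_l$. ∎

**Proposition 3.** *One has $\operatorname{pd}F_l(S)\le c_l$ for $J=\mathrm{Mat}_n$, for $J=\mathrm{Symp}_{2n}$ with $n\ge3$, and for $J=Q_{2r}$ with $l\ge r$.*

*Proof.* For $\mathrm{Mat}_n$, use the Buchsbaum–Rim complex of a generic $n\times ln$ matrix [E, Theorem A2.10].

For the other cases we use the Kempf–Lascoux–Weyman theorem [W, Theorem 5.1.2], which holds in all characteristics. Let $X$ be a smooth projective variety with a line bundle $\mathcal O(1)$ and a subbundle $\mathcal T\subset J\otimes\mathcal O_X$. Put
$$\xi_1=((J\otimes\mathcal O_X)/\mathcal T)^*,\qquad \xi=\xi_1^{\oplus l},\qquad\eta=(\mathcal T^*)^{\oplus l}.$$
The theorem gives a minimal graded complex with terms
$$\mathbb F_p=\bigoplus_dH^{d-p}\big(X,(\Lambda^d\xi)(1)\big)\otimes R(-d).\tag{1}$$
If $\mathbb F_p=0$ for $p<0$, this complex resolves $\Gamma=H^0(X,(\operatorname{Sym}\eta)(1))$.

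We will choose data with the following properties.

* **(V1)** $H^0(\mathcal O(1))=S$, and the evaluation map $S\otimes\mathcal O\to\mathcal O(1)$ kills $\mathcal T\cdot S$. Also $\dim H^0(\xi_1(1))=\dim S$.
* **(V2)** $H^j((\Lambda^d\xi)(1))=0$ for $j\ge\max(1,d-1)$.
* **(V3)** $H^j((\Lambda^d\xi)(a))=0$ for $j>d$ and $a\ge0$.

By (V1) and (V2), the complex (1) is a resolution, and $\Gamma$ is presented by the generators $S$ and $l\dim S$ linear relations. The columns of $(x_1|\cdots|x_l)$ are relations by (V1). They are linearly independent because $1\in J$. Hence $\Gamma=F_l(S)$.

Suppose also that $\omega_X\otimes\det\xi^*\otimes\mathcal O(-1)=\mathcal O(a)$ with $a\ge0$. Put $t=\operatorname{rank}\xi$. Serre duality gives
$$H^j((\Lambda^d\xi)(1))^*\cong H^{\dim X-j}((\Lambda^{t-d}\xi)(a)).$$
By (V3), this vanishes when $d-j>t-\dim X$. Therefore
$$\operatorname{pd}F_l(S)\le t-\dim X.\tag{2}$$

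*The symplectic case.* Use the symplectic form to identify $J$ with the alternating maps $E\to E^*=S$, where $\dim E=2n$. Let $X=\mathbb P(E)$ be the space of lines, with tautological quotient $\mathcal Q=E/\mathcal O(-1)$. Let $\mathcal T$ consist of the alternating forms whose kernel contains the given line. Then $\xi_1=\mathcal Q(-1)$, and (V1) holds.

The bundle $\Lambda^d(\mathcal Q^{\oplus l})$ has a Koszul resolution whose $i$th term is a sum of copies of $\mathcal O(-i)$. It follows that
$$H^j((\Lambda^d\xi)(a))=0\quad\text{for }j\ge\max(1,d-a).$$
This gives (V2) and (V3). The duality twist is $a=l(2n-2)-2n-1\ge0$, and $t-\dim X=(l-1)(2n-1)$. So (2) applies.

*The spin case.* The matrices $\begin{pmatrix}0&x\\ \bar x&0\end{pmatrix}$ make $S\oplus S$ the spin module of $(J,q)$. Thus $x$ is Clifford multiplication from one half-spin module to the other.

Let $X$ be the family of maximal isotropic subspaces whose spinor line bundle $\mathcal O(1)$ has the target half-spin module as its space of sections. Let $\mathcal T$ be the tautological bundle. Then
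$$\xi_1=\mathcal T,\qquad\dim X=\binom r2,\qquad\det\mathcal T^*=\mathcal O(2),\qquad\omega_X=\mathcal O(2-2r).$$
In the standard coordinates for type $D_r$, the bundle $\mathcal T^*$ has weights $\epsilon_1,\dots,\epsilon_r$, and $\mathcal O(1)$ has weight $(\frac12,\dots,\frac12)$. This weight does not occur in $\mathcal T\cdot S$. The highest weight of $\mathcal T(1)$ is $(\frac12,\dots,\frac12,-\frac12)$, so its sections form the other half-spin module. This proves (V1).

Let $\mathcal E$ be any one of the bundles
$$\mathcal O(a)\ \ (a\ge0),\qquad(\Lambda^b\mathcal T)(1),\qquad(\mathcal T\otimes\mathcal T)(1).$$
We claim that, for every $s$,
$$H^j\big(\mathcal E\otimes\Lambda^d(\mathcal T^{\oplus s})\big)=0\quad\text{for }j>d.\tag{3}$$
The sequence $0\to\mathcal T\to J\otimes\mathcal O\to\mathcal T^*\to0$ gives a right Koszul resolution of $\Lambda^d(\mathcal T^{\oplus s})$ of length $d$. Its terms are sums of bundles $\operatorname{Sym}^i((\mathcal T^*)^{\oplus s})$. It therefore suffices to show that $\mathcal E\otimes\operatorname{Sym}^i((\mathcal T^*)^{\oplus s})$ has no higher cohomology.

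This bundle comes from a sum of tensor products of dual Weyl modules of the Levi subgroup. Such a module has a filtration by dual Weyl modules [Jan, II.4.21]. Each factor has the cohomology of the line bundle on the full flag variety given by its highest weight $\nu$. From the weights above,
$$\nu_1\ge\dots\ge\nu_r,\qquad\nu_{r-1}+\nu_r\ge-1.$$
If the last sum is nonnegative, then $\nu$ is dominant and Kempf vanishing applies [Jan, II.4.5]. If it is $-1$, then $\nu$ pairs to $-1$ with a simple coroot, so all cohomology vanishes [Jan, II.5.4]. This proves (3), and hence (V3).

For $d\le1$, (V2) follows from (3) with $\mathcal E=\mathcal O(1)$ or $\mathcal T(1)$. For $d\ge2$, consider a summand
$$(\Lambda^{d_1}\mathcal T\otimes\dots\otimes\Lambda^{d_l}\mathcal T)(1)$$
of $(\Lambda^d\xi)(1)$. If some $d_i\ge2$, take $\mathcal E=(\Lambda^{d_i}\mathcal T)(1)$. Otherwise take $\mathcal E=(\mathcal T\otimes\mathcal T)(1)$. In both cases the remaining factors have total degree at most $d-2$, so (3) gives (V2).

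Thus (1) resolves $F_l(S)$ **for every $l$**. If $l\ge r$, the duality twist $a=2(l-r)+1$ is positive, and (2) gives $\operatorname{pd}F_l(S)\le rl-\binom r2=c_l$. ∎

The module $\Gamma$ in the spin case is the construction of [SW, §4], used here for arbitrary $l$ and in arbitrary characteristic $\neq2$.

## 4. Admissibility is sufficient

**Proposition 4.** *If $(J,M)$ is primary and $l$-admissible, then $F_l(L)$ is CM of codimension $c_l$ for every nonzero $A$-module $L$.*

*Proof.* Conditions (i) and (ii) pass to the image of $J$ in $\operatorname{End}L$. We may therefore assume that $L=M$ is indecomposable.

*Case 1: $J_0=Q_m$ and $m\ge2l-1$, that is, $l\le r$.* We use the generic Clifford algebra, whose role in the stable range appears in [SSSV, SS].

Let $\mathcal U$ be the Clifford algebra over the polynomial ring $k[g_{ij}:1\le i\le j\le l]$, with generators $\theta_i$ and relations $\theta_i\theta_j+\theta_j\theta_i=g_{ij}$. It is finite free over that ring. The $g_{ij}$ with $i<j$ therefore form a central regular sequence.

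The quotient by this sequence is the skew polynomial ring in $l$ anticommuting variables. Over that ring, $k$ has a Koszul resolution of length $l$. By change of rings, $k$ has a resolution $\mathbb P$ by finite graded free right $\mathcal U$-modules of length at most $l+\binom l2=c_l$.

Using Lemma 1(1), define $\overline{z+p}=z-p$ on $J=Z\oplus P$. Then $x\bar x=\bar xx\in Z$. Hence
$$\theta_j\longmapsto\begin{pmatrix}0&x_j\\ \bar x_j&0\end{pmatrix}$$
makes $M^2\otimes R$ a $\mathcal U$-module. The same holds for every subquotient of $M$. The complex $\mathbb P\otimes_{\mathcal U}(M^2\otimes R)$ consists of finite free $R$-modules, and $F_l(M)$ is a direct summand of its $H_0$.

For a simple module $S$, the element $g_{ij}$ acts on $S^2\otimes R$ as a quadratic polynomial. Since $g_{ij}$ is central and kills $k$, this polynomial annihilates $\operatorname{Tor}^{\mathcal U}_*(k,S^2\otimes R)$. On $J_0^l$, these homogeneous polynomials restrict to the $q(x_i,x_j)$. By Lemma 2, their zero set has codimension at least $c_l$.

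A composition series gives the same support bound for $\operatorname{Tor}^{\mathcal U}_*(k,M^2\otimes R)$. The acyclicity lemma now finishes this case.

*Case 2: all remaining cases.* Here $A\cong\mathrm{Mat}_s(B)$ with $B$ commutative. The ring $B$ is local because $M$ is indecomposable. Let $S$ be the unique simple $A$-module. Since $J_0$ generates a copy of $\operatorname{End}S$, we can write
$$A=\operatorname{End}S\otimes B,\qquad M=S\otimes V,$$
where $V$ is a $B$-module.

We have $J\subset\widetilde J\otimes B$ for the following simple Jordan algebra $\widetilde J\subset\operatorname{End}S$.

* For $J_0=\mathrm{Mat}_n$ or $\mathrm{Sym}_n$, take $\widetilde J=\operatorname{End}S$.
* For $J_0=\mathrm{Symp}_{2n}$ or $Q_{2r}$, take $\widetilde J=J_0$ and use Lemma 1.
* For $J_0=Q_{2r-1}$, let $\gamma$ be a scalar multiple of $\gamma_1\cdots\gamma_{2r-2}$ with $\gamma^2=1$. For $p\in P'$, the element $\gamma p$ commutes with $\operatorname{End}S$, so it lies in $B$. Take $\widetilde J=J_0\oplus k\gamma\cong Q_{2r}$.

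In each case, $\widetilde J$ and $J_0$ have the same $c_l$. By Proposition 3, the module attached to $(\widetilde J,S)$ has a free resolution $\mathbb F$ of length at most $c_l$ over $\widetilde R=k[\widetilde J^l]$.

We now base-change this resolution, as Popov does with the Buchsbaum–Rim complex. The inclusion $J\subset\widetilde J\otimes B$ gives a ring map $\widetilde R\to R\otimes B$. The complex $\mathbb F\otimes_{\widetilde R}(R\otimes V)$ is free over $R$, and its $H_0$ is $F_l(M)$.

A composition series of $V$ filters this complex by copies of the pullback of $\mathbb F$ along $J^l\to J_0^l\subset\widetilde J^l$. This pullback is exact off the support of $F_l(S)$, which has codimension at least $c_l$ by Lemma 2. The acyclicity lemma applies. ∎

In particular, $F_l(S)$ is CM of codimension $c_l\ge2$ for every simple module $S$.

## 5. Admissibility is necessary

Let $e\in J$ be any idempotent and put $f=1-e$. Let $R_e=k[eJe\times J^{l-1}]$, with generic elements $z,y_2,\dots,y_l$. Define
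$$G_e(L)=\operatorname{coker}\big[(z|ey_2|\cdots|ey_l):(eL\oplus L^{l-1})\otimes R_e\to eL\otimes R_e\big].\tag{4}$$
This is a right exact functor. Its values are $\mathbb Z^l$-graded, with one degree for each generic element.

Say that $G_e$ is **additive on $M$** if the multigraded Hilbert series of $G_e(M)$ is the sum of the series for the composition factors of $M$. The source and target in (4) are exact functors of $L$. So in this situation the dimension of the *kernel* of (4), in each multidegree, is also the sum of the corresponding dimensions for the composition factors.

**Lemma 5.**

1. *If $M$ is $l$-tight, then $G_e(L)\to G_e(M)$ is injective for every submodule $L$. In particular, $G_e$ is additive on $M$.*
2. *If $F_l(M)$ is CM and $G_e(M)\ne0$, then $G_e(M)$ is CM of the same codimension.*

*Proof.* Put $J_{ef}=\{eyf+fye:y\in J\}$. For $u\in J_{ef}$, the map
$$\tau_u(y)=(1+eu)y(1+ue)=y+(euy+yue)+e(uyu)e$$
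preserves $J$ and has inverse $\tau_{-u}$.

Let $T=J_{ef}\times(fJf)^\times$, where invertibility is taken on $fM$. Let $\Omega\subset J^l$ be the open set on which $fx_1f$ is invertible. The map
$$(u,h;z,y_2,\dots,y_l)\longmapsto\big(\tau_u(z+h),\tau_u(y_2),\dots,\tau_u(y_l)\big)$$
is an isomorphism $T\times eJe\times J^{l-1}\to\Omega$. Its inverse is given by the Schur complement formulas
$$h=fx_1f,\qquad u=ex_1h^{-1}+h^{-1}x_1e,\qquad z=ex_1e-ex_1h^{-1}x_1e,\qquad y_j=\tau_{-u}(x_j).$$

Remove the invertible factors $1+eu$ and $1+ue$ from the presentation of $F_l(L)$, and cancel the invertible block $h$. This gives an isomorphism
$$F_l(L)|_\Omega\cong G_e(L)\otimes_k k[T],$$
natural in $L$. Both assertions follow by localization and faithful flatness. For (2), recall that a graded CM module has equidimensional support. ∎

**Lemma 6.** *If $e$ is a central idempotent of $J_0$ and $G_e$ is additive on $M$, then $eJf=0$.*

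*Proof.* In multidegree $(0,1,0,\dots,0)$, the kernel of (4) is
$$\{v\in L:eJv=0\}\subset fL.$$
For simple $L$ this inclusion is an equality, because $e$ acts as $0$ or $1$. By additivity, it is an equality for $M$. ∎

The next proof adapts the regular-sequence and splitting argument of [P, Chapter 2].

**Proposition 7.** *If $F_l(M)$ is CM, then $M$ is $l$-tight.*

*Proof.* We may assume that $M$ is indecomposable. Let $S$ be a simple quotient of $M$. Let $e$ be the identity of the simple factor of $J_0$ that acts nontrivially on $S$, and let $c$ be the number $c_l$ of that factor.

If $eL=0$, then $G_e(L)=0$. If $eL=L$, then $G_e(L)$ is $F_l(L)$ up to free variables. Now $G_e(M)$ surjects onto $G_e(S)$, and its support lies in the union of the supports for the composition factors. Its codimension is therefore $c$. By Lemma 5, both $G_e(M)$ and $F_l(M)$ are CM of codimension $c$.

Restrict $G_e(M)$ to the linear subspace $(eJ_0)^l\subset eJe\times J^{l-1}$. The result is the module attached to the semisimple $eJ_0$-module $eM$, which again has codimension $c$. The linear equations of this subspace therefore form a regular sequence on $G_e(M)$. The same holds for each composition factor on which $e=1$. Comparing Hilbert series shows that $G_e$ is additive on $M$.

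By Lemma 6, $fM$ is a submodule. Put $M''=M/fM$. Since $G_e(M'')=G_e(M)$, the module $M''$ is $l$-tight and $F_l(M'')$ is CM of codimension $c$. It remains to prove that $fM=0$.

Consider the exact sequence
$$0\to Y\to F_l(M)\to F_l(M'')\to0.\tag{5}$$
The module $Y$ is a quotient of $F_l(fM)$. By the depth lemma, it is zero or CM of codimension $c$.

The supports attached to simple modules of different factors of $J_0$ are defined in disjoint sets of variables, and each has codimension at least $2$. Therefore
$$\operatorname{codim}\big(\operatorname{Supp}Y\cap\operatorname{Supp}F_l(M'')\big)\ge c+2.$$
So $\operatorname{ann}F_l(M'')$ has depth at least $2$ on $Y$, and $\operatorname{Ext}^1_R(F_l(M''),Y)=0$. Hence (5) has a splitting of degree zero.

On generators, this splitting is a linear section $\phi:M''\to M$. Preservation of the relations involving $x_1$ gives a linear map $\psi:M''\to M$ with $\phi x=x\psi$ for all $x\in J$. Setting $x=1$ gives $\phi=\psi$, so $\phi$ is $A$-linear. Since $M$ is indecomposable, $fM=0$. ∎

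**Proposition 8.** *An $l$-tight system is $l$-admissible, for every choice of $J_0$ and of primitive idempotents.*

*Proof.* We use induction on $\dim M$, for all $l\ge2$ at once.

Apply Lemmas 5 and 6 to each central idempotent of $J_0$ and to its complement. It follows that these idempotents commute with $J$. The system is therefore a product of primary $l$-tight systems. Assume from now on that it is primary of degree $n$, and use the coordinates of §2, with $e=E_{11}$.

*Proof of (i).* In multidegree $(1,1,0,\dots,0)$, the kernel of (4) is the space $\Sigma(L)$ of pairs of linear maps $p:J\to eL$ and $d:eJe\to L$ such that
$$z\,p(y)+ey\,d(z)=0\qquad(z\in eJe,\ y\in J).$$
Put $v=d(e)$. Setting $z=e$ gives $p(y)=-eyv$, and hence
$$zyv=ey\,d(z).\tag{6}$$
Since $J\supset\mathrm{Sym}_n$, no nonzero vector is killed by $eJ$. So $v$ determines both $p$ and $d$, and $\Sigma(L)$ embeds in $L$.

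If $L$ is simple, then $z$ acts as $\chi(z)e$ for a linear form $\chi$. The choice $d(z)=\chi(z)v$ then solves (6) for every $v$, so $\Sigma(L)=L$. By additivity, $\Sigma(M)=M$. Thus for each $z\in eJe$ there is an operator $T_z\in\operatorname{End}M$ such that
$$zy=eyT_z\qquad\text{for all }y\in J.\tag{7}$$

Write $z=\kappa E_{11}$. Taking $y=1$ and $y=E_{1a}+E_{a1}$ in (7) gives $T_z=\kappa I_n$. Equation (7) now says that $\kappa$ commutes with every first-row entry of every element of $J$. By permutation symmetry, it commutes with all entries. Also $\kappa I_n=\sum_a\kappa E_{aa}$ lies in $J$. Thus $\kappa I_n\in Z$, which proves (i).

*Proof of (ii).* If $n=1$, then $J=Z$ is commutative. The symplectic case is Lemma 1(3). If $J_0=Q_m$ with $m\ge2l-1$, there is nothing to prove.

In the remaining cases, either $J_0$ is $\mathrm{Mat}_n$ or $\mathrm{Sym}_n$ with $n\ge3$, or $J_0=Q_m$ with $3\le m\le2l-2$. In each of them,
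$$l':=(l-1)(n-1)\ge2.$$

Put $C=\{y_{12}:y\in J\}\subset\operatorname{End}W$ and $\sigma=E_{12}+E_{21}$. For $y\in J_{12}$ we have $(y\sigma y)_{12}=y_{12}^2$, so $(C,W)$ is a Jordan system. Anticommutators with $\sigma$ show that $K\subset C$. Hence all entries of elements of $J$ lie in $C$, and
$$A=\mathrm{Mat}_n(A'),$$
where $A'$ is the algebra generated by $C$.

Let $W'\subset W$ be an $A'$-submodule. Up to free variables, $G_e((W')^n)$ is presented on $W'$ by $l$ generic elements of $K$ and $l'$ generic elements of $C$. These are $z$ and the entries $(y_j)_{1a}$. They are independent because $J=\bigoplus J_{ab}$.

The relations are homogeneous in the variables of the $l$ generic elements of $K$. The part of degree zero in those variables is $F_{l'}(W')$, formed for $C$. By Lemma 5(1), the system $(C,W)$ is therefore $l'$-tight. By induction it is $l'$-admissible.

The entries of elements of $N$ lie in $\operatorname{rad}A'$. Thus $C$ is the sum of its radical and $C_0=\{y_{12}:y\in J_0\}$. We compute $C_0$ in each case.

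* For $\mathrm{Sym}_n$, we have $C_0=k$.
* For $\mathrm{Mat}_n$, we have $C_0=k$ or $k\times k$, according as one or both simple modules occur.
* For $Q_m$, choose $\gamma_1,\gamma_2$ as in Lemma 1. For $i\ge3$ we then have $\gamma_i=\alpha_i(E_{12}-E_{21})$, where the $\alpha_i$ anticommute and square to $-1$. So $C_0$ is $k$ or $k\times k$ for $m\le4$, and is $Q_{m-2}$ for $m\ge5$.

If $C_0$ is $k$ or $k\times k$, admissibility forces $C$ to be commutative. If $C_0=Q_{m-2}$, then $m-2<2l'-1$, so admissibility makes $A'$ a matrix algebra over a commutative ring. In both cases $A=\mathrm{Mat}_n(A')$ is a matrix algebra over a commutative ring. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Proposition 4 gives (a)⇒(b).

Suppose that (b) holds. By Proposition 7, every indecomposable module is $l$-tight, and hence so is every module. The Hilbert series of $F_l$ is then additive on short exact sequences. Together with right exactness, this gives (c).

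The implication (c)⇒(d) is immediate, and (d)⇒(a) is Proposition 8.

If $F_l(M)$ is CM, the system is $l$-admissible by Propositions 7 and 8. For any $l$-admissible system, Proposition 4 expresses $F_l(M)=\bigoplus F_l(M_i)$ as a sum of nonzero graded CM modules. Their codimensions are the numbers $c_l$ of the simple factors. The sum is CM exactly when these numbers agree.

In that case, setting the coordinates of $N^l$ to zero gives the module attached to $(J_0,M)$, which has the same codimension. These coordinates therefore form a regular sequence on $F_l(M)$, and the restriction preserves graded Betti numbers. Since $M$ is semisimple over $J_0$, the last assertion follows. ∎

The resolutions for all simple modules are now determined. For $\mathrm{Mat}_n$ one has the Buchsbaum–Rim complex, and for $\mathrm{Symp}_{2n}$ and $Q_{2r}$ one has (1). These minimal resolutions have length $c_l$. By Lemma 2 and the acyclicity lemma, they remain minimal resolutions when restricted along $\mathrm{Sym}_n\subset\mathrm{Mat}_n$ and $Q_{2r-1}\subset Q_{2r}$.

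**Proof of Theorem B.** The CM property and the projective dimension follow from Proposition 4. By the preceding paragraph, we may take $m=2r$ and use (1).

In characteristic $0$, the Cauchy formula gives
$$(\Lambda^d\xi)(1)=\bigoplus_{|\lambda|=d}(\mathbf S_\lambda\mathcal T)(1)\otimes\mathbf S_{\lambda'}(k^l).$$
Adding $\rho=(r-1,\dots,0)$ to the highest weight of $(\mathbf S_\lambda\mathcal T)(1)$ gives the strictly decreasing sequence $(\mu_r,\dots,\mu_1)$.

We apply Bott's theorem [Jan, II.5.5]. If $\mu_i+\mu_j=0$ for some $i<j$, all cohomology vanishes, and $D(\lambda)=0$. Otherwise the cohomology lies in a single degree. That degree is the number of positive roots pairing negatively with this sequence, namely $w(\lambda)$. The Weyl dimension formula gives dimension $D(\lambda)$. This proves the formula for the Betti numbers.

Finally, suppose that $D(\lambda)\ne0$, and write $\lambda=(a_1,\dots,a_s\mid b_1,\dots,b_s)$ in Frobenius notation. The negative $\mu_i$ are the numbers $-(a_i+\frac12)$, and the $|\mu_i|$ are distinct elements of $\frac12+\mathbb Z_{\ge0}$. Hence $w(\lambda)\le\sum a_i$, so
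$$p=|\lambda|-w(\lambda)\ge\sum(b_i+1).$$
Thus $p=2$ forces $\lambda$ to be a hook $(a\mid b)$. Its positive $\mu_i$ are $\frac12,\dots,r-\frac12$ with $b+\frac12$ omitted. There are two possibilities:

* $a=b$, in which case $p=b+1$;
* $a\ge r$, in which case $p=a+b+2-r$.

The solutions of $p=2$ are $(1\mid1)=(2,1)$ and $(r\mid0)=(r+1)$. The second occurs exactly when $l>r$. ∎
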